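# A simple proof that entangledness is not strong entangledness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shafir and Shelah used a purpose-built forcing to add a linear order that is entangled at a prescribed cardinal μ and at no smaller one. This separates entangledness from strong entangledness. We show that ordinary Cohen forcing suffices, and that the order is given by one formula. Two independent sections give short proofs of their cardinal-arithmetic restrictions on entangled orders, in a sharper form, and of their construction from $2^\lambda=\lambda^+$.

## 1. Introduction

Let $I$ be a linear order. A matrix $\langle t_\alpha^\varepsilon:\alpha<\mu,\ \varepsilon<\sigma\rangle$ in $I$ is *injective* if its entries are pairwise distinct. Rows $\alpha<\beta$ *realize* $u\subseteq\sigma$ if
$$t_\alpha^\varepsilon<t_\beta^\varepsilon\iff\varepsilon\in u\qquad(\varepsilon<\sigma).$$
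If no two rows do, the matrix *omits* $u$.

The order $I$ is **$(\mu,\tau)$-entangled** if $|I|\ge\mu$ and no injective matrix with $\mu$ rows and $\sigma<\tau$ columns omits any $u\subseteq\sigma$. We say that **$\mu$ is minimal** if, in addition, $I$ is not $(\nu,\tau)$-entangled for any $\nu<\mu$.

**Strong** entangledness allows repeated entries, provided that within each row the entries in $u$ differ from those outside $u$. It asks for $\alpha<\beta$ with $t_\alpha^\varepsilon\le t_\beta^\varepsilon$ for $\varepsilon\in u$ and $t_\alpha^\varepsilon\ge t_\beta^\varepsilon$ otherwise. (The version printed in [SS] has $>$ in place of $\ge$. Our counterexamples refute that version too.)

### Previous results

Entangled orders were introduced by Abraham and Shelah [AS]. It is classical that Cohen forcing adds them. Other constructions are due to Bonnet and Shelah [BS], Todorčević [T], Yuasa [Y] and Shelah [Sh462]. Recent work includes Carroy, Levine and Notaro [CLN], and Inamdar and Rinot [IR], who find new sufficient conditions for existence and improve a theorem of [SS].

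An early version of [Sh462] claimed that entangledness and strong entangledness are equivalent. Shafir and Shelah refuted this with the following result, which we take as the main theorem of their paper.

> **[SS, Theorem 1.2].** If $\lambda=\lambda^{<\lambda}>\theta$ and $\operatorname{cf}\mu>\lambda$, then some cardinal-preserving forcing adds a $(\mu,\theta^+)$-entangled order with minimal $\mu$. In particular, this order is not strongly $(\mu,\theta^+)$-entangled.

I know of no proof other than the original. The difficulty is the minimality of $\mu$: the set of Cohen generics itself is already $(\lambda^+,\lambda)$-entangled.

### What is new

Write $\operatorname{Add}(\lambda,\mu)$ for the usual forcing that adds $\mu$ Cohen subsets of $\lambda$.

**Theorem 1.** *Let $\lambda=\lambda^{<\lambda}$ be infinite and $\operatorname{cf}\mu>\lambda$. Then $\operatorname{Add}(\lambda,\mu)$ adds a linear order $I$ of size $\mu$ with the following properties.*

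* *(a) $I$ is $(\mu,\lambda)$-entangled.*
* *(b) For every $\nu<\mu$, some injective matrix with $\nu$ rows and two columns omits $\{0\}$. Hence $I$ is $(\mu,\theta^+)$-entangled with minimal $\mu$ whenever $2\le\theta<\lambda$.*
* *(c) $I$ is not strongly $(\mu,\theta^+)$-entangled if $\mu$ is singular and $\theta\ge4$, or if $\theta$ is infinite and $\rho^\theta\ge\mu$ for some $\rho<\mu$.*

The original proof also needs two columns for minimality. For infinite $\theta<\lambda$, clause (c) covers every case in which the last sentence of the quoted theorem can hold. In the remaining case the two notions are equivalent [Sh462, Proposition 1.5].

The simplification is as follows. In [SS], the order isomorphisms witnessing (b) are imposed as constraints on the forcing conditions. Closure and the chain condition must then be proved for that poset, and each amalgamation must be checked against the constraints. Here the isomorphisms come from formula (1) below, which preserves order *whatever the generic bits are*. So there is no new poset, there are no constraints, and amalgamation is union. The final step, which separates two rows at one new level, is the classical one, also used in [SS]. Clause (c) comes from explicit matrices and needs none of the structure theory of [Sh462, §6].

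The whole proof is in Section 2. Sections 3 and 4 treat the other two results on entangled orders announced in the introduction of [SS]. We do not treat positive entangledness. A set $D\subseteq J$ is *dense* in $J$ if it meets $[a,b]$ whenever $a<b$ are in $J$.

**Theorem 2.** *Let $\theta,\mu$ be infinite and let $I$ be $(\mu,\theta^+)$-entangled with minimal $\mu$. After deleting fewer than $\mu$ points, $I$ has a dense subset $D$ with $|D|^\theta<\operatorname{cf}\mu$.*

This single inequality implies Lemmas 2.4 and 2.5 and Corollary 2.9 of [SS]. It also corrects and sharpens their Corollary 2.6.

**Theorem 3** ([SS, Theorem 2.13]). *If $\lambda=\lambda^{<\lambda}>\beth_\omega$ and $2^\lambda=\lambda^+$, then there is a $(\lambda^+,\lambda)$-entangled order.*

For Theorem 3 the statement and the order are those of [SS]. We give a direct verification, and we prove the needed form of Shelah's revised GCH theorem [Sh460], on which [SS] relies as a black box.

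## 2. Proof of Theorem 1

We use only textbook facts [K, Chapters VII–VIII]. When $\lambda^{<\lambda}=\lambda$, Cohen forcing at $\lambda$ adds no sequences of ground-model elements of length $<\lambda$, is $\lambda^+$-c.c., and preserves cardinals and cofinalities.

Put $\kappa=\operatorname{cf}\mu$. We have $\operatorname{Add}(\lambda,\mu)\cong\operatorname{Add}(\lambda,\mu)\times\operatorname{Add}(\lambda,\kappa)$. After passing to the extension by the first factor, we may assume $2^\lambda\ge\mu$ and force with $\operatorname{Add}(\lambda,\kappa)$. We present this forcing as the set of partial functions of size $<\lambda$ from $\kappa\times{}^{<\lambda}2$ to $2$. Let $c$ be the generic function.

### The order

In the ground model, fix an increasing sequence $\langle X_i:i<\kappa\rangle$ of subsets of ${}^\lambda2$, each of size $<\mu$. Choose it so that the union has size $\mu$ and each cardinal $\nu<\mu$ is at most some $|X_i|$. Define $e_i:X_i\to{}^\lambda4$ by
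$$e_i(x)(\xi)=2\,c(i,x{\restriction}\xi)+x(\xi).\tag{1}$$
Let $I$ be the union of the *blocks* $e_i[X_i]$. All sequences are ordered lexicographically.

Each $e_i$ is strictly increasing. Indeed, if $x$ and $y$ first differ at $\xi$, then so do $e_i(x)$ and $e_i(y)$, and in the same direction.

The blocks are disjoint by genericity. For $i\ne j$, any condition is undefined at $(i,x{\restriction}\delta)$ and $(j,y{\restriction}\delta)$ for large $\delta$, so it can be extended to give them different values. Thus $|I|=\mu$.

### Proof of (b)

The rows $(e_i(x),e_{i+1}(x))$, for $x\in X_i$, form an injective matrix whose two columns are ordered alike. It omits $\{0\}$.

### Proof of (a)

Let $0<\sigma<\lambda$ and $u\subseteq\sigma$. Suppose $p$ forces that $\dot t$ is an injective $\mu\times\sigma$ matrix in $I$. We find an extension of $p$ forcing two rows to realize $u$.

Since $\operatorname{cf}\mu>\lambda$, any $\lambda$ blocks together contain fewer than $\mu$ points, so some row avoids them. We can therefore choose recursively, for $\gamma<\lambda^+$, an extension $p_\gamma$ of $p$ deciding a row,
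$$p_\gamma\Vdash\ \dot t^{\,\varepsilon}_{\alpha_\gamma}=e_{i_\gamma^\varepsilon}(x_\gamma^\varepsilon)\quad\text{for all }\varepsilon<\sigma,$$
in such a way that the sets $\{i_\gamma^\varepsilon:\varepsilon<\sigma\}$ are pairwise disjoint.

Choose $\delta_\gamma<\lambda$ so large that $\operatorname{dom}p_\gamma\subseteq\kappa\times{}^{<\delta_\gamma}2$ and the pairs $(i_\gamma^\varepsilon,x_\gamma^\varepsilon{\restriction}\delta_\gamma)$, for $\varepsilon<\sigma$, are distinct. Extend $p_\gamma$ by giving values to all pairs $(i_\gamma^\varepsilon,x_\gamma^\varepsilon{\restriction}\xi)$ with $\xi<\delta_\gamma$. It still mentions only levels below $\delta_\gamma$, and it now decides the first $\delta_\gamma$ digits of every entry of its row.

As $\lambda^{<\lambda}=\lambda$, there are $\lambda^+$ indices with the same $\delta_\gamma=\delta$ and the same decided digits. By the chain condition, two of them, $\gamma$ and $\eta$, have compatible conditions. Their rows use different blocks, so we may assume $\alpha_\gamma<\alpha_\eta$.

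The pairs
$$(i_\gamma^\varepsilon,x_\gamma^\varepsilon{\restriction}\delta),\qquad(i_\eta^\varepsilon,x_\eta^\varepsilon{\restriction}\delta)\qquad(\varepsilon<\sigma)$$
are all distinct, and $p_\gamma\cup p_\eta$ is undefined at each of them. Give them the values $0,1$ respectively if $\varepsilon\in u$, and $1,0$ otherwise. In each column the two entries agree below $\delta$, and by (1) these new bits decide their order. The resulting condition forces rows $\alpha_\gamma<\alpha_\eta$ to realize $u$.

### Proof of (c)

Suppose $\mu$ is singular. Choose $j$ with $|X_j|\ge\kappa$, and distinct $y_i\in X_j$ for $i<\kappa$. Consider the $\mu$ rows
$$\bigl(e_i(x),\ e_{i+1}(x),\ e_j(y_i),\ e_{j+1}(y_i)\bigr)\qquad(j+1<i<\kappa,\ x\in X_i).$$
Each has four distinct entries. Suppose the rows for $(i,x)$ and $(i',x')$ compare as $(\le,\ge,\le,\ge)$. The last two columns give $y_i=y_{i'}$, so $i=i'$. The first two then give $x=x'$. Thus no two different rows compare in this way.

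Suppose instead that $\theta$ is infinite and $|X_j|^\theta\ge\mu$ for some $j$. Use the rows $\langle e_j(f(\varepsilon)),e_{j+1}(f(\varepsilon)):\varepsilon<\theta\rangle$ for $\mu$ different functions $f:\theta\to X_j$. If the rows for $f$ and $f'$ compare as $(\le,\ge)$ in each pair of columns, then $f=f'$. ∎

## 3. Proof of Theorem 2

Put $\kappa=\operatorname{cf}\mu$, and call a set *large* if it has size at least $\mu$. Note that $\theta<\mu$. Otherwise we could devote one column to each pair $\alpha<\beta<\mu$ and make that column decrease from row $\alpha$ to row $\beta$.

An *obstruction* is an injective matrix whose rows are pairs $(a,b)$ of $\theta$-tuples, such that no two rows satisfy $a<a'$ and $b>b'$ coordinatewise. No obstruction has $\mu$ rows.

For each infinite $\nu<\mu$ there is an obstruction with $\nu$ rows. By minimality, take an injective matrix with $\nu$ rows and at most $\theta$ columns that omits some $u$. Put rows $2\alpha$ and $2\alpha+1$ side by side. Let $a$ consist of the entries of the first that are in $u$ and the entries of the second that are outside $u$. Let $b$ consist of the rest, and pad both with unused points.

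A *box* is a product of $\theta$ convex sets, called its *sides*. The next lemma isolates a gluing argument that [SS] uses several times.

**Lemma 4.** *No family of pairwise disjoint boxes contains, for every $\nu<\mu$, at least $\kappa$ boxes all of whose sides have size $>\nu$.*

*Proof.* Given such a family, we build an obstruction with $\mu$ rows in $\kappa$ steps. Write $\mu=\sum_{k<\kappa}\nu_k$ with $0<\nu_k<\mu$, taking $\nu_k=1$ if $\mu$ is regular.

At step $k$, fewer than $\mu$ points have been used. Take an obstruction with $\nu_k$ rows that avoids them. For regular $\mu$ this is trivial. For singular $\mu$, delete rows from a sufficiently big obstruction. Now choose an unused box whose sides are bigger than the set of all points used so far, including these new rows. In each new row, append one element of the box to $a$ and another to $b$, always using fresh points.

Two rows from the same step cannot satisfy $a<a'$ and $b>b'$. For rows from different steps, the two boxes have disjoint sides in some coordinate. There the appended entries of $a$ and $b$ move in the same direction. So we have an obstruction with $\mu$ rows, a contradiction. ∎

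Recursively, for as long as possible, choose a convex set $C_\xi$ containing no earlier $d_\eta$, and a point $d_\xi\in C_\xi$ that splits it into two large halves $L_\xi<d_\xi<R_\xi$. Let $D$ be the set of all $d_\xi$.

For $\eta<\xi$, the set $C_\xi$ lies on one side of $d_\eta$, so it misses $L_\eta$ or $R_\eta$. Hence the rectangles $L_\xi\times R_\xi$ are pairwise disjoint. Products of $\theta$ such rectangles give $|D|^\theta$ disjoint boxes with large sides. By Lemma 4, $|D|^\theta<\kappa$.

Let $\mathcal C$ consist of those maximal convex sets disjoint from $D$ that have at least two points. Then $D$ is dense in $J=I\setminus\bigcup\mathcal C$. It remains to show that $\bigcup\mathcal C$ is not large.

*No $C\in\mathcal C$ is large.* Suppose one is. No point splits $C$ into two large halves. So, by symmetry, we may assume that the set $L$ of points with fewer than $\mu$ predecessors in $C$ is large. Every subset of $L$ of size $<\kappa$ has a strict upper bound in $L$.

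If $\mu$ is regular, this yields an increasing $\mu$-sequence, contradicting entangledness for one column. Suppose $\mu$ is singular. For $x\in L$ and infinite $\nu<\mu$, some $y\in L$ has $|(x,y)|>\nu$. This is because a linear order in which every point has at most $\nu$ predecessors has size at most $\nu^+$. So $L$ contains $\kappa$ successive intervals with sizes tending to $\mu$. Their $\theta$-th powers contradict Lemma 4.

Next, $|\mathcal C|<\mu$, since choosing two points from each member gives a two-column matrix omitting $\{0\}$. So if $\bigcup\mathcal C$ were large, then $\mu$ would be singular and the sizes of the members of $\mathcal C$ would be unbounded below $\mu$. Their $\theta$-th powers would again contradict Lemma 4. ∎

**Consequences.** The set $D$ is infinite, so $\theta^+\le2^\theta<\operatorname{cf}\mu$. This gives [SS, Corollary 2.9]. Also $|J|=|I|$, and $J$ has at most $|D|$ disjoint nonempty open intervals. So the invariant $\mathrm{h.c.c.}(I)$ of [SS] is at most $|D|^+$, which gives their Lemmas 2.4 and 2.5.

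**The deletion is necessary.** Corollary 2.6 in the arXiv version of [SS] asserts that $\chi^\theta<\mu$, where $\chi$ is the density of $I$ itself. Assume CH, apply Theorem 1 with $\lambda=\aleph_1$ and $\mu=\aleph_{\omega+1}$, and append a copy of the ordinal $\omega_\omega$ to $I$. The result is still $(\mu,\aleph_1)$-entangled with minimal $\mu$, but $\chi^{\aleph_0}\ge\aleph_\omega^{\aleph_0}\ge\mu$.

## 4. Proof of Theorem 3

Let $\sigma<\beth_\omega$ be an infinite cardinal. Call an ordinal $\rho$ *$\sigma$-good* if, for every infinite cardinal $\theta<\beth_\omega$, there is $P\subseteq{}^\theta\rho$ with $|P|\le|\rho|$ such that the graph of every function $\theta\to\rho$ is covered by at most $\sigma$ members of $P$. This property depends only on $|\rho|$ and persists as $\sigma$ grows. If $|\rho|\le\sigma$, the constant functions witness it.

The next lemma is Shelah's revised GCH theorem [Sh460]; he later gave a proof avoiding the pcf theorem [Sh829]. The tools below, almost everywhere different functions and minimality modulo an ideal, come from Galvin–Hajnal [GH] and from Shelah's work. The use of two ideals of different completeness follows Kunen's argument that an ordinal is moved by only finitely many measurable cardinals.

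**Lemma 5** (Shelah). *Every ordinal is $\sigma$-good for some $\sigma<\beth_\omega$.*

*Proof.* Let $\nu$ be the least counterexample. It is a cardinal, and $\nu\ge\beth_\omega$.

**Step 1.** *For each infinite $\sigma<\beth_\omega$ there are $\theta<\beth_\omega$, a proper $\sigma^+$-complete ideal $N$ on $\theta$, and $\nu^+$ functions $\theta\to\nu$, any two of which agree only on a set in $N$.*

Let $\theta$ witness that $\nu$ is not $\sigma$-good. For each proper $\sigma^+$-complete ideal $N$ on $\theta$, take a maximal family $F_N\subseteq{}^\theta\nu$ of functions that pairwise agree only on sets in $N$. Suppose every $F_N$ has size at most $\nu$. Then so does their union $P$, and hence some $h$ is not covered by $\sigma$ members of $P$. The sets $\{i:h(i)=p(i)\}$, for $p\in P$, therefore generate a proper $\sigma^+$-complete ideal $N$. Now $h$ contradicts the maximality of $F_N$.

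**Step 2.** Fix $\theta$ and $N$ from Step 1 for $\sigma=\aleph_0$. "Almost everywhere" refers to $N$, and $g<_Nf$ means that $g<f$ almost everywhere. This relation is well founded.

Call $f:\theta\to\mathrm{Ord}$ *wide on* $A\subseteq\theta$ if there is a $\nu^+$-sequence of functions $\theta\to\nu$ such that each is below $f$ almost everywhere on $A$, and any two differ almost everywhere on $A$. The constant $\nu$ is wide on $\theta$. Choose a $<_N$-minimal $f$ that is wide on $\theta$, with witnesses $\langle g_\beta:\beta<\nu^+\rangle$. Put
$$K=\{A\subseteq\theta:\text{some }g<_Nf\text{ is wide on }A\}.$$
Then $N\subseteq K$ and $\theta\notin K$. Also, $K$ is closed under subsets and countable unions: make the sets disjoint and glue the functions together.

For $\beta<\nu$ and $A\notin K$, at most $\nu$ indices $\gamma$ satisfy $\{i:g_\gamma(i)<g_\beta(i)\}=A$, because $g_\beta$ is not wide on $A$. There are at most $\nu$ such pairs $(\beta,A)$. So we can choose $g=g_\gamma$, with $\nu\le\gamma<\nu^+$, such that
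$$\{i:g(i)\le g_\beta(i)\}\in K\qquad\text{for all }\beta<\nu.\tag{2}$$

**Step 3.** We show that $g$ is wide on a set outside $K$. Since $g<_Nf$, this is a contradiction.

Each $g(i)$ is below $\nu$, so it is $\beth_n$-good for some $n$. Hence there is an infinite $\sigma=\sigma^\theta<\beth_\omega$ such that $G=\{i:g(i)\text{ is }\sigma\text{-good}\}\notin K$. Apply Step 1 to this $\sigma$, obtaining $\theta'$, $N'$ and functions $h_\gamma:\theta'\to\nu$ for $\gamma<\nu^+$. For $i\in G$, let $P_i\subseteq{}^{\theta'}g(i)$ witness goodness.

Fix $\gamma$. For each $i\in G$, choose at most $\sigma$ members of $P_i$ that cover the function $j\mapsto g_{h_\gamma(j)}(i)$ wherever its value is below $g(i)$. Label each $j<\theta'$ with

* the set $A=\{i\in G:g_{h_\gamma(j)}(i)<g(i)\}$, which is outside $K$ by (2);
* for each $i\in A$, one of the chosen members of $P_i$ that takes the value $g_{h_\gamma(j)}(i)$ at $j$.

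There are at most $\sigma^\theta=\sigma$ labels, so some label $(A_\gamma,p_\gamma)$ occurs on a set $C_\gamma\notin N'$. Thus $p_\gamma(i)\in P_i$ and
$$p_\gamma(i)(j)=g_{h_\gamma(j)}(i)\qquad(i\in A_\gamma,\ j\in C_\gamma).$$

For $\nu^+$ many $\gamma$, the pair $(A_\gamma,C_\gamma)$ is the same pair $(A,C)$. Given two such indices $\gamma\ne\gamma'$, choose $j\in C$ with $h_\gamma(j)\ne h_{\gamma'}(j)$. The displayed equation shows that $p_\gamma(i)\ne p_{\gamma'}(i)$ almost everywhere on $A$. Since each $P_i$ injects into $g(i)$, the function $g$ is wide on $A$. ∎

**Proof of Theorem 3.** The cardinal $\lambda$ is regular and exceeds $\beth_\omega$. By Lemma 5, there is one $\sigma<\beth_\omega$ for which unboundedly many $\rho<\lambda$ are $\sigma$-good. Put $\kappa=\sigma^+$ and $S=\{\delta<\lambda:\operatorname{cf}\delta=\kappa\}$. We claim:

$(*)$ *If $|M|<\lambda$ and $\delta\in S$, then fewer than $\lambda$ sequences of length $\delta$ have all their proper initial segments in $M$.*

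Identify $M$ with a subset of a $\sigma$-good $\rho<\lambda$, with witness $P\subseteq{}^\kappa\rho$. Fix an increasing sequence $\langle\delta_j:j<\kappa\rangle$ cofinal in $\delta$. For any sequence $r$ as in $(*)$, the map $j\mapsto r{\restriction}\delta_j$ agrees with some $p\in P$ on an unbounded set $A\subseteq\kappa$. The pair $(p,A)$ determines $r$, and there are at most $|\rho|\cdot2^\kappa<\lambda$ such pairs. This proves $(*)$.

*The order.* Using $2^\lambda=\lambda^+$, let $I\subseteq{}^\lambda\lambda$ be the range of a $\lambda^+$-sequence that is increasing and cofinal under eventual domination.

A *task* is a pair $(\bar s,u)$, where $\bar s=\langle s^\varepsilon:\varepsilon<\tau\rangle$ lists distinct members of ${}^{<\lambda}\lambda$ of equal length, $\tau<\lambda$, and $u\subseteq\tau$. There are $\lambda$ tasks. By Solovay's splitting theorem, partition $S$ into stationary sets $S_{\bar s,u}$, one for each task.

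If $f,f'\in I$ first differ at $\delta$, order them as $f(\delta)$ and $f'(\delta)$ are ordered, with one exception. Reverse the order if $\delta\in S_{\bar s,u}$ and $f{\restriction}\delta$ extends $s^\varepsilon$ for some $\varepsilon\notin u$. This is a lexicographic order, so it is linear.

*Entangledness.* Take an injective $\lambda^+\times\tau$ matrix, with $0<\tau<\lambda$, and take $u\subseteq\tau$. After thinning out the rows, there is a task $(\bar s,u)$ such that $t_\alpha^\varepsilon$ extends $s^\varepsilon$ for all $\alpha$ and $\varepsilon$.

Regard row $\alpha$ as a function $t_\alpha:\lambda\to{}^\tau\lambda$. Enumerate the proper initial segments of all rows as $\langle r_\eta:\eta<\lambda\rangle$. For each such segment $r$, choose a row $a(r)$ extending it. For $\delta\in S$, let $T_\delta$ consist of the segments of length $\delta$ all of whose proper initial segments lie in $\{r_\eta:\eta<\delta\}$. By $(*)$,
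$$g(\delta)=\sup\{t^\varepsilon_{a(r)}(\delta):r\in T_\delta,\ \varepsilon<\tau\}<\lambda.$$

All but at most $\lambda$ members of $I$ eventually dominate $g$ on $S$. So there is a row $\beta$, above every $a(r)$, all of whose entries do. There is a club set such that $t_\beta{\restriction}\delta\in T_\delta$ for every $\delta\in S$ in it. Choose such a $\delta\in S_{\bar s,u}$ above the length of the $s^\varepsilon$, and so large that $t_\beta^\varepsilon(\delta)>g(\delta)$ for all $\varepsilon$.

Put $\alpha=a(t_\beta{\restriction}\delta)<\beta$. In each column, $t_\alpha^\varepsilon$ and $t_\beta^\varepsilon$ first differ at $\delta$, where the former has the smaller value. The order is reversed there exactly when $\varepsilon\notin u$. So rows $\alpha<\beta$ realize $u$. ∎

As noted in [SS], this order is also strongly entangled, since $\lambda^{<\lambda}=\lambda$ (see [Sh462, Proposition 1.5]).

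## References

Numbering in [SS] and [Sh462] follows the arXiv versions.

* [AS] U. Abraham and S. Shelah, Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic, *Israel J. Math.* 38 (1981), 161–176.
* [BS] R. Bonnet and S. Shelah, Narrow Boolean algebras, *Ann. Pure Appl. Logic* 28 (1985), 1–12.
* [CLN] R. Carroy, M. Levine and L. Notaro, Some questions on entangled linear orders, arXiv:2507.17503.
* [GH] F. Galvin and A. Hajnal, Inequalities for cardinal powers, *Ann. of Math.* 101 (1975), 491–498.
* [IR] T. Inamdar and A. Rinot, Partition relations for trees II: entangled linear orders, preprint, assafrinot.com/files/paper74.pdf.
* [K] K. Kunen, *Set Theory: An Introduction to Independence Proofs*, North-Holland, 1980.
* [SS] O. Shafir and S. Shelah, More on entangled orders, *J. Symbolic Logic* 65 (2000), 1823–1832; arXiv:math/9711220.
* [Sh460] S. Shelah, The generalized continuum hypothesis revisited, *Israel J. Math.* 116 (2000), 285–321.
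* [Sh462] S. Shelah, σ-entangled linear orders and narrowness of products of Boolean algebras, *Fund. Math.* 153 (1997), 199–275; arXiv:math/9609216.
* [Sh829] S. Shelah, More on the revised GCH and the black box, *Ann. Pure Appl. Logic* 140 (2006), 133–160.
* [T] S. Todorčević, Remarks on chain conditions in products, *Compositio Math.* 55 (1985), 295–302.
* [Y] Y. Yuasa, Entangled linear orders in the Easton's models, *Tokyo J. Math.* 16 (1993), 363–370.
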